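\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ind}{\mathrm{index}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\lcm}{\mathrm{lcm}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bc}{\mathbf{c}}

\begin{document}
\title{Linear powers of cubic square-free monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the edge ideal of a graph, the first power decides whether all powers have linear resolutions, and also whether all large powers do. We show that no comparable criterion exists in degree $3$. For square-free monomial ideals generated by cubics in $n$ variables, the number of powers needed to decide whether all powers have linear resolutions is $2^{\Theta(n)}$. This property is not described by finitely many forbidden induced subclutters, and deciding it is coNP-hard. It is also coNP-hard to decide whether the large powers have linear resolutions, or are linearly presented. Finally, we find cubic square-free monomial ideals all of whose powers have linear quotients and whose Rees algebras need equations of bidegree $(1,j)$ with $j$ exponential in $n$.
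\end{abstract}
\maketitle

\section*{Introduction}
Let $\KK$ be a field and let $I\subset S=\KK[x_1,\ldots,x_n]$ be an ideal generated by forms of one degree. The \textit{Green-Lazarsfeld index} $\ind(I)$ is the first homological degree in which the minimal free resolution of $I$ has a non-linear term (see \cite{BHZ, EGHP}). Thus $I$ is linearly presented when $\ind(I)>1$, and has a linear resolution when $\ind(I)=\infty$. One says that $I$ has \textit{linear powers} if $\ind(I^k)=\infty$ for all $k\geq1$. A long-standing problem is to recognize the square-free monomial ideals that have linear powers, and those whose large powers have linear resolutions. In degree $2$ it is completely solved.

\begin{theorem*}\label{graphs}
Let $I$ be the edge ideal of a graph.
\begin{itemize}
\item[\rm (i)] \cite{Fr, HHZ} $I$ has linear powers if and only if $\ind(I)=\infty$, if and only if the complement of the graph is chordal.
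\item[\rm (ii)] \cite{BHZ, DG, Ha} $\ind(I^k)=\infty$ for all large $k$ if and only if $\ind(I)>1$, if and only if the graph is gap-free.
\item[\rm (iii)] \cite{Vi} $I$ is of fiber type.
\end{itemize}
\end{theorem*}

Part (ii) was conjectured by Nevo and Peeva \cite{NP} and proved in November 2026, independently by Dupont Garc\'ia and by H\`a. The large powers even have linear quotients \cite{LQ}.

Much less is known in higher degrees. Sturmfels \cite{St} found a cubic square-free ideal with linear quotients whose square has no linear resolution; see \cite{FM} for recent work in this direction. Conca \cite{Co} showed that the first non-linear power of a monomial ideal can be the $k$-th one, for any $k\geq2$, but his ideal is generated in degree $k+1$. Farrokhi, Sadegh and Yazdan Pour \cite{FSY} began a systematic study of degree $3$. For the edge ideal $I$ of a $3$-uniform clutter, they gave a list of $4$ forbidden subclutters that decides whether $\ind(I)>1$, and a further list of $60$ that decides whether also $\ind(I^2)>1$. They then asked which of the clutters passing both tests have linear powers \cite[Question 1(ii)]{FSY}.

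In this paper we show that this question admits neither a finite nor, unless $\mathrm{P}=\mathrm{NP}$, an efficient answer. Over every field, the following hold for cubic square-free monomial ideals.
\begin{itemize}
\item[(A)] For every $r\geq1$ there is such an ideal in $120r+13$ variables whose first $2^{r+1}$ powers have linear quotients, while no large power is linearly presented (Theorem~\ref{late}). On the other hand, in $n$ variables the first $n^72^n$ powers decide whether $I$ has linear powers (Theorem~\ref{descent}). In particular, no finite list of forbidden subclutters characterizes linear powers (Corollary~\ref{kappa}).
\item[(B)] It is coNP-hard to distinguish the ideals all of whose powers have linear quotients from those whose large powers are not even linearly presented (Theorem~\ref{hard}). So, unless $\mathrm{NP}=\mathrm{coNP}$, the properties in Theorem~\ref{graphs}(i) and (ii) have no certificates checkable in polynomial time, such as the elimination orders of chordal graphs.
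\item[(C)] For every $r\geq1$ there is such an ideal in $60r+13$ variables all of whose powers have linear quotients, and whose Rees algebra has a minimal equation of bidegree $(1,j)$ with $j\geq2^r$ (Theorem~\ref{rees}).
\end{itemize}
We know of no earlier examples of bounded degree in which the first non-linear power is arbitrarily late. As far as we know, the question whether linear powers imply fiber type goes back to \cite{BCV}. We claim no priority for a bare negative answer; the point of (C) is the size of $j$ for an ideal generated by cubics.

All the examples come from one construction. To a directed graph $G$ with gains $\frac12$, $1$ or $2$ on its arcs we attach a cubic square-free ideal $I_G$. Theorem~\ref{dictionary} says that $I_G$ has linear powers if and only if, in every system of integer inequalities carried by $G$, the values of one distinguished unknown form an interval. The main difficulty is that every multidegree of every power has to be controlled, not only the intended ones.

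Several ingredients have precedents. Our ideals are closed under Borel moves in three classes of variables, as are the Ferrers hypergraphs of \cite{NR}, except that two variables are incomparable; Borel ideals for a partial order are studied in \cite{FMS}. The idea that three indices suffice to encode integer programs is due to De Loera and Onn \cite{DO}, although we do not use their construction. The lattice property in Lemma~\ref{nojump} is standard \cite{HN}, and Theorem~\ref{descent} is an application of the proximity argument of \cite{CGST}.

\section{Preliminaries}
We write $\NN=\{0,1,2,\ldots\}$. An \textit{interval} is a possibly empty set of consecutive integers, and $[i,j]=\{i,\ldots,j\}$. Inequalities, maxima and minima of vectors are taken coordinatewise.

\subsection{Multigraded Betti numbers}
Let $J\subset S$ be a monomial ideal with minimal set of monomial generators $\G(J)$. For $F\subseteq[1,n]$, let $\epsilon_F\in\NN^n$ be its indicator vector. For $\alpha\in\NN^n$, put
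\[K^\alpha(J)=\{F\colon\ \epsilon_F\leq\alpha,\ \mathbf{x}^{\alpha-\epsilon_F}\in J\}.\]
By \cite[Theorem 1.34]{MS},
\begin{equation}\label{koszul}
\beta_{i,\alpha}(J)=\dim_\KK\tilde H_{i-1}(K^\alpha(J);\KK).
\end{equation}
Hence $\beta_{i,\alpha}(J)$ depends only on the generators that divide $\mathbf{x}^\alpha$. In particular, if $u\neq v$ are the only elements of $\G(J)$ dividing $\lcm(u,v)$, then $J$ has a minimal first syzygy of multidegree $\lcm(u,v)$.

\subsection{Index and linear quotients}
Suppose that $J$ is generated in degree $d$. Then
\[\ind(J)=\inf\{i\colon\ \beta_{i,j}(J)\neq0\text{ for some }j>i+d\}.\]
The ideal $J$ has \textit{linear quotients} if $\G(J)$ can be ordered so that, whenever $v$ precedes $u$, there is a variable $\zeta$ dividing $v/\gcd(u,v)$ such that $\zeta u$ is divisible by a generator preceding $u$. In this case $\ind(J)=\infty$ over every field \cite[Proposition 8.2.1]{HH}.

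\subsection{Clutters and Rees algebras}
A \textit{$3$-uniform clutter} $\C$ is a family of $3$-subsets of $[1,n]$. Its \textit{edge ideal} $I(\C)$ is generated by the monomials $x_ix_jx_l$ with $\{i,j,l\}\in\C$. An \textit{induced subclutter} $\C'$ consists of the members of $\C$ contained in a given set of vertices. By \eqref{koszul},
\begin{equation}\label{restriction}
\ind(I(\C')^k)\geq\ind(I(\C)^k)\qquad\text{for all }k\geq1.
\end{equation}

The \textit{Rees ideal} of a monomial ideal $I$ is the kernel of the map
\[S[T_g\colon g\in\G(I)]\to S[\tau],\qquad T_g\mapsto g\tau.\]
It is a toric ideal, bigraded by $\deg x_i=(1,0)$ and $\deg T_g=(0,1)$. The ideal $I$ is of \textit{fiber type} if its Rees ideal is generated in bidegrees $(0,*)$ and $(*,1)$.

\subsection{Gain graphs}
A \textit{gain graph} $G$ is a finite directed graph without loops, together with a distinguished vertex $o$, the \textit{root}, and a \textit{gain} $1$, $2$ or $\frac12$ on each arc. A \textit{$G$-system} has an integer unknown $\xi_v$ for each vertex $v$. It consists of bounds $l_v\leq\xi_v\leq l'_v$ and, for each arc $e$ from $u$ to $v$, the inequality
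\[\xi_v\leq\xi_u+c_e,\qquad \xi_v\leq2\xi_u+c_e,\qquad\text{or}\qquad 2\xi_v\leq\xi_u+c_e,\]
according as the gain of $e$ is $1$, $2$ or $\frac12$. Here $l_v,l'_v,c_e$ are arbitrary integers. The \textit{width} of the system is $\max_v(l'_v-l_v)$. The system has a \textit{jump of length $s\geq2$} if it has solutions $\xi,\xi'$ with $\xi'_o-\xi_o=s$, and no solution whose value at $o$ lies strictly between $\xi_o$ and $\xi'_o$.

\begin{lemma}\label{nojump}
If some $G$-system has a jump, then there is a $G$-system of the same width with the following properties:
\begin{itemize}
\item[\rm (i)] $0$ is a solution, so that $c_e\geq0$ for all arcs $e$;
\item[\rm (ii)] there is a solution $\xi\geq0$ with $\xi_o\geq2$;
\item[\rm (iii)] no function $\phi$ from the vertices to $\NN\cup\{\infty\}$ with $\phi_o=1$ satisfies the inequalities of all the arcs whose tail $u$ has $\phi_u<\xi_u$.
\end{itemize}
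\end{lemma}
\begin{proof}
Translate the unknowns so that the jump is between the solutions $0$ and $\xi'$, with $\xi'_o\geq 2$. Every arc inequality has the form $\xi_v\leq\psi(\xi_u)$ with $\psi$ non-decreasing. Hence $\xi=\max(0,\xi')$ is a solution. Suppose that a function $\phi$ as in (iii) exists, and put $\xi''=\min(\xi,\phi)$. Then $0\leq\xi''\leq\xi$, so $\xi''$ satisfies the bounds. Consider an arc from $u$ to $v$. If $\xi''_u=\xi_u$, then $\xi''_v\leq\xi_v\leq\psi(\xi''_u)$. Otherwise $\xi''_u=\phi_u<\xi_u$, and $\xi''_v\leq\phi_v\leq\psi(\xi''_u)$. So $\xi''$ is a solution with $\xi''_o=1$, a contradiction.
\end{proof}

\section{Cubic square-free ideals associated to two-interval matrices}\label{matrices}
We call an $m\times q$ matrix $B$ a \textit{two-interval matrix} if its last two columns are unit vectors and, for each of the other columns, there are indices
\[1\leq i_1\leq i_2\leq i_3\leq i_4\leq m+1\]
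such that the column has the entry $1$ in the rows $i_1\leq i<i_2$, the entry $-1$ in the rows $i_3\leq i<i_4$, and $0$ elsewhere. For $\bp\in\ZZ^q$ we write $p_a=p_{q-1}$ and $p_b=p_q$.

We use $m+3+4q$ variables, divided into three \textit{classes}:
\[\{x_1,\ldots,x_{m+1},a,b\},\qquad \{y_t^+,y_t^-\colon\ 1\leq t\leq q\},\qquad \{z_t^+,z_t^-\colon\ 1\leq t\leq q\}.\]
The four variables $y_t^\pm,z_t^\pm$ form \textit{block $t$}. Put $X_i=\{x_1,\ldots,x_i\}$ and $X=X_{m+1}$. For a column $t\leq q-2$ with indices $i_1,\ldots,i_4$ as above, set
\[(A_t^{--},A_t^{-+},A_t^{+-},A_t^{++})=(X_{i_1},X_{i_2},X_{i_3},X_{i_4}).\]
If column $t=q-1$ has its $1$ in row $i$, set
\[(A_t^{--},A_t^{-+},A_t^{+-},A_t^{++})=(X_i,\ X_{i+1},\ X,\ X\cup\{a\}).\]
Do the same for $t=q$, with $b$ in place of $a$. Writing $[\,\cdot\,]$ for the truth value of a statement, we have
\begin{equation}\label{column}
B_{it}=[A_t^{++}\subseteq X_i]+[A_t^{--}\subseteq X_i]-[A_t^{+-}\subseteq X_i]-[A_t^{-+}\subseteq X_i]
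\end{equation}
for all $t$ and all $i\leq m$.

The \textit{list} of a pair $y_t^\sigma z_{t'}^\eta$ is $X\cup\{a,b\}$ if $t<t'$, is $A_t^{\sigma\eta}$ if $t=t'$, and is empty if $t>t'$. Let $I_B$ be the ideal generated by the monomials $\zeta\,y_t^\sigma z_{t'}^\eta$ such that $\zeta$ belongs to the list of $y_t^\sigma z_{t'}^\eta$. It is a cubic square-free monomial ideal. In the rest of this section $I=I_B$.

Order the variables within each class as follows, calling the larger of two variables the \textit{better} one:
\begin{gather*}
x_1>\cdots>x_{m+1}>a,b,\\
y_1^+>y_1^->y_2^+>\cdots>y_q^-,\qquad z_q^+>z_q^->z_{q-1}^+>\cdots>z_1^-.
\end{gather*}
The variables $a$ and $b$ are incomparable. Improving either member of a pair can only enlarge its list, and a list containing a variable contains all better ones. Consequently:
\begin{itemize}
\item[($*$)] if a variable dividing $u\in\G(I^k)$ is replaced by a better one, the result belongs to $\G(I^k)$.
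\end{itemize}

Every element of $\G(I^k)$ has degree $k$ in each class. Let $w$ be a monomial not involving $a$ and $b$, of degree $k$ in the $y$'s, of degree $k$ in the $z$'s, and of degree $k-s$ in $X$, where $0\leq s\leq k$. Define
\[E_k(w)=\{\nu\in[0,s]\colon\ wa^\nu b^{s-\nu}\in I^k\}.\]

\begin{lemma}\label{dichotomy}
Let $k\geq1$.
\begin{itemize}
\item[\rm (i)] If $E_k(w)$ is an interval for every $w$, then $I^k$ has linear quotients.
\item[\rm (ii)] If $E_k(w)\cap[i,j]=\{i,j\}$ for some $w$, where $j-i\geq2$, then $\beta_{1,3k+j-i}(I^k)\neq0$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) List all the variables so that better ones come first within each class and $a,b$ are the last two. Order $\G(I^k)$ by decreasing lexicographic order. Let $v$ precede $u$, and let $\zeta$ be the first variable in which they differ. Then $\zeta$ divides $v/\gcd(u,v)$, and $\zeta\neq b$. Suppose that $\zeta\neq a$. Since $u$ and $v$ have the same degree in the class of $\zeta$, the monomial $u$ is divisible by a variable $\zeta'<\zeta$ of this class. By ($*$), $u\zeta/\zeta'$ is a generator, and it precedes $u$. If $\zeta=a$, then $u=wa^\nu b^{s-\nu}$ and $v=wa^{\nu'}b^{s-\nu'}$ with $\nu'>\nu$. As $E_k(w)$ is an interval, $ua/b$ is a generator, and it precedes $u$.

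(ii) Put $u=wa^ib^{s-i}$ and $v=wa^jb^{s-j}$. A generator dividing $\lcm(u,v)=wa^jb^{s-i}$ has the form
\[(w/w')\,a^\nu b^{s+c-\nu},\]
where $w'$ is a monomial of degree $c\geq0$ in $X$ that divides $w$, and $i+c\leq\nu\leq j$. Both $a$ and $b$ have exponent at least $c$ in it. By ($*$) we may replace any $c$ of these letters by the letters of $w'$. Hence $[\nu-c,\nu]\subseteq E_k(w)\cap[i,j]$, which forces $c=0$ and $\nu\in\{i,j\}$. So $u$ and $v$ are the only generators dividing $\lcm(u,v)$, and this monomial has degree $3k+j-i$.
\end{proof}

We now compute $E_k(w)$. A \textit{pairing} of $w$ is a way of arranging its $y$-letters and $z$-letters, counted with multiplicity, into $k$ pairs $y_t^\sigma z_{t'}^\eta$ with $t\leq t'$. A pair is \textit{diagonal} if $t=t'$. To factor $wa^\nu b^{s-\nu}$ into $k$ generators of $I$ is to choose a pairing and to give each pair one of the remaining $k$ letters, taken from its list.

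For a pairing $\pi$, let $h=h(\pi)$ be the number of non-diagonal pairs, let $p_t=p_t(\pi)$ be the number of pairs equal to $y_t^+z_t^+$, and let $N_i(\pi)$ be the number of pairs whose list is contained in $X_i$. A non-empty union of lists is one of the sets $X_i$, $X\cup\{a\}$, $X\cup\{b\}$, $X\cup\{a,b\}$. Exactly $h+p_a$ pairs accept $a$, exactly $h+p_b$ pairs accept $b$, and $h+p_a+p_b$ pairs accept at least one of them. By Hall's theorem, $\pi$ extends to a factorization of $wa^\nu b^{s-\nu}$ if and only if
\begin{gather}
N_i(\pi)\leq\deg_{X_i}(w)\qquad(1\leq i\leq m),\label{hall1}\\
\nu\leq h+p_a,\qquad s-\nu\leq h+p_b,\qquad s\leq h+p_a+p_b.\label{hall2}
\end{gather}

Suppose that we fix which letters occur in diagonal pairs. Say that block $t$ has $d_t$ diagonal pairs, and that these contain $\alpha$ letters $y_t^+$ and $\alpha'$ letters $z_t^+$. Then the diagonal pairs of block $t$ are determined by $p_t$, which can take any value in
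\begin{equation}\label{range}
L_t=[\max(0,\alpha+\alpha'-d_t),\ \min(\alpha,\alpha')].
\end{equation}
The endpoints of $L_t$ differ by at most $\min(\alpha,d_t-\alpha)\leq k/2$. Increasing $p_t$ by one replaces the pairs $y_t^+z_t^-$, $y_t^-z_t^+$ by the pairs $y_t^+z_t^+$, $y_t^-z_t^-$. So, by \eqref{column},
\begin{equation}\label{affine}
N_i(\pi)=(B\bp)_i+\gamma_i\qquad(1\leq i\leq m),
\end{equation}
where $\gamma_i$ does not depend on $\bp$.

\begin{lemma}\label{fiber}
For every $w$, either $E_k(w)$ is an interval, or $E_k(w)=E'+[0,h]$, where
\[E'=\{\nu\in[0,s']\colon\ \nu\leq p_a\text{ and }s'-\nu\leq p_b\text{ for some }\bp\in L_1\times\cdots\times L_q\text{ with }B\bp\leq\bc\}.\]
Here $h,s'\in\NN$, $\bc\in\ZZ^m$, and each $L_t$ is an interval whose endpoints differ by at most $k/2$.
\end{lemma}
\begin{proof}
We may assume that $w$ has a pairing. Let $Y_t$ and $Z_t$ be the numbers of $y$-letters and of $z$-letters of $w$ in the blocks $1,\ldots,t$, with $Y_0=Z_0=0$. A $z$-letter in these blocks is paired with a $y$-letter in these blocks. Hence $Z_t\leq Y_t$, and every pairing has at least
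\[d_t=\max(0,Z_t-Y_{t-1})\]
diagonal pairs in block $t$. Now sort the $y$-letters and the $z$-letters by increasing block, and pair the $j$-th with the $j$-th. This is a pairing, because $Z_t\leq Y_t$ for all $t$. Its $j$-th pair is a diagonal pair of block $t$ exactly when $Y_{t-1}<j\leq Z_t$. So it attains all the minima $d_t$ at once.

Call a pairing \textit{reduced} if, for each $t$, it has exactly $d_t$ diagonal pairs in block $t$, and these use the $d_t$ best $y$-letters and the $d_t$ best $z$-letters of that block. By permuting letters within blocks in the sorted pairing, we see that every way of pairing up these best letters, block by block, extends to a reduced pairing.

Given any pairing $\pi$, choose $d_t$ of its diagonal pairs in each block $t$. Improve their letters to the best $d_t$ ones of each kind, and extend the result to a reduced pairing $\pi'$. The lists of the chosen pairs have not decreased, and every other pair of $\pi'$ has the list $X\cup\{a,b\}$. Thus a monomial that can be factored using $\pi$ can be factored using $\pi'$, and it suffices to consider reduced pairings.

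For these, $h=k-\sum_td_t$ is fixed, $\bp$ ranges over the product of the intervals \eqref{range}, and \eqref{hall1} reads $B\bp\leq\bc$ for a fixed $\bc$ by \eqref{affine}. If $s\leq h$, then \eqref{hall2} always holds, so $E_k(w)$ is $[0,s]$ or empty. If $s>h$, put $s'=s-h$. For $\nu\in[0,s]$, condition \eqref{hall2} is equivalent to the existence of an integer $\nu'$ with
\[\max(0,\ \nu-h,\ s'-p_b)\leq\nu'\leq\min(s',\ \nu,\ p_a),\]
as one sees by comparing the terms on the two sides. This says that $E_k(w)=E'+[0,h]$.
\end{proof}

\section{Index of the powers of the ideal of a gain graph}
Let $G$ be a gain graph. We describe a two-interval matrix $B$ by giving its rows as linear forms. The unknowns are the $\xi_v$, some auxiliary unknowns attached to the arcs, and finally $p_a$ and $p_b$.

An arc $e$ from $u$ to $v$ has a \textit{tail row} and a \textit{head row}. If $e$ has gain $1$, it has one auxiliary unknown $f_1$. Otherwise it has five, $f_1,\ldots,f_5$. Different arcs have different auxiliary unknowns. The two rows are as follows.
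\[
\begin{array}{c|c|c}
\text{gain}&\text{tail row}&\text{head row}\\ \hline
1&f_1-\xi_u&\xi_v-f_1\\
2&f_1-\xi_u&\xi_v-f_2\\
1/2&-f_2-\xi_u&\xi_v+f_1
\end{array}
\]
An arc of gain $2$ or $\frac12$ has four more rows, placed consecutively in the order $R_1,\ldots,R_4$:
\begin{equation}\label{gadget}
\begin{aligned}
R_1&=f_5-f_1,&\qquad R_2&=f_2+f_3+f_4+f_5,\\
R_3&=-f_3+f_4-f_5,&\qquad R_4&=-f_4-f_5.
\end{aligned}
\end{equation}
Observe that
\begin{equation}\label{identity}
2R_1+R_2+R_3+2R_4=f_2-2f_1,
\end{equation}
and that $R_1,\ldots,R_4$ vanish at the multiples of $(f_1,\ldots,f_5)=(1,2,-2,-1,1)$.

For each vertex $v$, place consecutively the head rows of the arcs entering $v$, followed by the tail rows of the arcs leaving $v$. For the root, add the row $p_b+\xi_o$ at the beginning of this group and the row $p_a-\xi_o$ at its end.

The columns of $\xi_v,f_3,f_4,f_5$ then have the required shape, and those of $p_a,p_b$ are unit vectors. The column of an $f_1$ or an $f_2$ has one entry $1$ and one entry $-1$. If they occur in the wrong order, we replace that unknown by its negative, without changing the notation below. Thus $B$ is a two-interval matrix, and we put $I_G=I_B$. We write $y_v^\pm,z_v^\pm$ for the variables in the block of the column of $\xi_v$.

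The ideal $I_G$ can be computed from $G$ in polynomial time. If $G$ is a directed cycle with $\ell$ arcs, none of gain $1$, then $m=q=6\ell+2$. In this case $I_G$ involves $30\ell+13$ variables.

\begin{remark}
In Lemma~\ref{fiber} we have no control over the intervals $L_t$ or the vector $\bc$. In effect, any column can be frozen and any row can be switched off. If one doubles an unknown by adding two copies of it, then freezing one copy changes the gain from $2$ to $1$. The rows \eqref{gadget} are chosen so that this cannot happen: by the next lemma, the gain is either transmitted exactly or not at all.
\end{remark}

By a \textit{bound} we mean an inequality involving at most one unknown.

\begin{lemma}\label{elimination}
Let $B$ be the matrix of $G$. If no $G$-system of width at most $k/2$ has a jump, then every set $E'$ as in Lemma~\ref{fiber} is an interval.
\end{lemma}
\begin{proof}
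We eliminate unknowns from the system $B\bp\leq\bc$, $\bp\in\prod_t L_t$. Suppose that all the lower estimates for an unknown are integer-valued affine functions of the other unknowns. Then we may take it equal to their maximum. So it is eliminated exactly, over $\ZZ$, by substituting each lower estimate into each inequality that limits it from above. The same holds with upper and lower interchanged. Below, each occurrence of $C$ stands for some integer constant.

Consider an arc from $u$ to $v$. If its gain is $1$, eliminating $f_1$ gives bounds and $\xi_v\leq\xi_u+C$. Suppose that its gain is $2$ or $\frac12$.
\begin{itemize}
\item The lower estimates for $f_3$ are $C$ and $f_4-f_5+C$. Eliminating $f_3$ replaces the inequalities for $R_2$ and $R_3$ by
\[f_4-f_5\leq C,\qquad f_2+f_4+f_5\leq C,\qquad f_2+2f_4\leq C.\]
\item The lower estimates for $f_4$ are $C$ and, from $R_4$, $-f_5+C$. Eliminating $f_4$ gives bounds and
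\[f_2+f_5\leq C,\qquad f_2\leq2f_5+C.\]
\item The upper estimates for $f_5$ are $C$, $C-f_2$ and, from $R_1$, $f_1+C$. Eliminating $f_5$ gives bounds and $f_2\leq2f_1+C$.
\end{itemize}
For gain $2$, the tail and head rows say that $f_1\leq\xi_u+C$ and $f_2\geq\xi_v+C$. For gain $\frac12$, they say that $f_2\geq-\xi_u+C$ and $f_1\leq-\xi_v+C$. Eliminating $f_1$ and $f_2$ therefore gives bounds, together with $\xi_v\leq2\xi_u+C$ in the first case and $2\xi_v\leq\xi_u+C$ in the second.

Finally, include the inequalities $\nu\leq p_a$ and $s'-\nu\leq p_b$. The upper estimates for $p_a$ are $C$ and $\xi_o+C$, and those for $p_b$ are $C$ and $-\xi_o+C$. Eliminating $p_a$ and $p_b$ gives bounds on $\xi_o$ and $\nu$, and a condition $\xi_o+C'\leq\nu\leq\xi_o+C''$.

Unless it is inconsistent, what remains for the $\xi_v$ is a $G$-system of width at most $k/2$. By hypothesis, the values of $\xi_o$ on its solutions form an interval $R$. The set $E'$ is the intersection of $R+[C',C'']$ with an interval, so it is an interval.
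\end{proof}

Conversely, two solutions of a $G$-system can be realized in every large power.

\begin{lemma}\label{realization}
Let $\xi,\xi'$ be solutions of a $G$-system with $s=\xi'_o-\xi_o>0$, and let $I=I_G$. For every large $k$ there is a monomial $w$ of degree $3k-s$ such that $0,s\in E_k(w)$ and the following holds. For each factorization of $wa^\nu b^{s-\nu}$ into $k$ generators of $I$, there is a solution $\xi''$ of the $G$-system with $\xi''_o=\xi_o+\nu$ such that, for every vertex $v$, exactly $\xi''_v-\min(\xi_v,\xi'_v)$ of the factors are divisible by $y_v^+z_v^+$.
\end{lemma}
\begin{proof}
Extend $\xi$ to a vector $\bp\in\ZZ^q$ as follows. Put $p_a=\xi_o$ and $p_b=-\xi_o$. On an arc from $u$ to $v$, put $f_1=\xi_u$ if the gain is $1$ or $2$, and $f_1=-\xi_v$ if the gain is $\frac12$. In the last two cases put $(f_2,\ldots,f_5)=f_1\cdot(2,-2,-1,1)$. Extend $\xi'$ to $\bp'$ in the same way.

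Let $\bc$ have the entry $c_e$ in the head row of each arc $e$ of gain $1$ or $2$, the entry $c_e$ in the tail row of each arc $e$ of gain $\frac12$, and $0$ elsewhere. Then $B\bp\leq\bc$ and $B\bp'\leq\bc$. Moreover, by \eqref{identity}, every $\bp''$ with $B\bp''\leq\bc$ has vertex coordinates $\xi''$ that satisfy all the arc inequalities, and
\begin{equation}\label{root}
p''_a\leq\xi''_o\leq-p''_b.
\end{equation}

Put $l_t=\min(p_t,p'_t)$ and $\delta_t=|p_t-p'_t|$. Let $k=j+2\sum_t\delta_t$ with $j\geq0$, and take
\[(y_1^-z_1^-)^j\prod_{t=1}^q(y_t^+y_t^-z_t^+z_t^-)^{\delta_t}\]
as the part of $w$ in the $y$'s and $z$'s. Each block has equally many $y$-letters and $z$-letters, so in every pairing all pairs are diagonal. By \eqref{range}, the pairings correspond to the integer vectors $\bp''$ with $\min(\bp,\bp')\leq\bp''\leq\max(\bp,\bp')$, where $p''_t-l_t$ is the number of pairs equal to $y_t^+z_t^+$.

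Let $\pi$ and $\pi'$ be the pairings corresponding to $\bp$ and $\bp'$. In $\pi$, no pair accepts $a$ and $s$ pairs accept $b$; in $\pi'$ it is the other way round. Hence the numbers $M_i=\max(N_i(\pi),N_i(\pi'))$ form a non-decreasing sequence with $M_{m+1}=k-s$. Choose the part of $w$ in $X$ so that $\deg_{X_i}(w)=M_i$ for all $i$. By \eqref{hall1} and \eqref{hall2}, $\pi$ extends to a factorization of $wb^s$, and $\pi'$ extends to one of $wa^s$.

Now take any factorization of $wa^\nu b^{s-\nu}$, and let $\bp''$ correspond to its pairing. By \eqref{hall1} and \eqref{affine},
\[B\bp''\leq\max(B\bp,B\bp')\leq\bc.\]
The vertex coordinates $\xi''$ of $\bp''$ lie between $\min(\xi,\xi')$ and $\max(\xi,\xi')$, so they form a solution of the $G$-system. By \eqref{hall2} and \eqref{root},
\[\nu\leq p''_a-\xi_o\leq\xi''_o-\xi_o\qquad\text{and}\qquad s-\nu\leq p''_b+\xi'_o\leq\xi'_o-\xi''_o.\]
Therefore $\xi''_o=\xi_o+\nu$.
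\end{proof}

\begin{theorem}\label{dictionary}
Let $G$ be a gain graph and let $I=I_G$.
\begin{itemize}
\item[\rm (i)] If no $G$-system of width at most $k/2$ has a jump, then $I^k$ has linear quotients.
\item[\rm (ii)] If some $G$-system has a jump of length $s$, then $\beta_{1,3k+s}(I^k)\neq0$ for all large $k$.
\end{itemize}
In particular, the following conditions are equivalent:
\begin{itemize}
\item[\rm (a)] no $G$-system has a jump;
\item[\rm (b)] all powers of $I$ have linear quotients;
\item[\rm (c)] $I$ has linear powers;
\item[\rm (d)] $\ind(I^k)>1$ for infinitely many $k$.
\end{itemize}
\end{theorem}
\begin{proof}
Under the hypothesis of (i), every $E_k(w)$ is an interval by Lemmas~\ref{fiber} and~\ref{elimination}, and Lemma~\ref{dichotomy}(i) applies. Under that of (ii), Lemma~\ref{realization} gives a monomial $w$ with $E_k(w)=\{0,s\}$ for every large $k$, and Lemma~\ref{dichotomy}(ii) applies. Thus (a) $\Rightarrow$ (b) and (d) $\Rightarrow$ (a). The implications (b) $\Rightarrow$ (c) $\Rightarrow$ (d) are clear.
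\end{proof}

\begin{remark}\label{small}
A system of width at most $1$ has no jump. Hence $I_G$, $I_G^2$ and $I_G^3$ always have linear quotients. In particular, every $I_G$ satisfies the hypotheses of \cite[Question 1]{FSY}.
\end{remark}

\section{Linear powers of cubic square-free monomial ideals}
We now apply Theorem~\ref{dictionary} to three families of gain graphs. The first one shows how late a non-linear power can appear.

\begin{theorem}\label{late}
For every $r\geq1$ there is a cubic square-free monomial ideal $I$ in $120r+13$ variables such that
\begin{itemize}
\item[\rm (i)] $I^k$ has linear quotients for all $k\leq2^{r+1}$;
\item[\rm (ii)] for all large $k$, $\ind(I^k)=1$ and $\reg(I^k)\geq3k+2^r-1$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $G$ be the directed cycle $o=v_0,v_1,\ldots,v_{4r}=o$. Give the first $r$ arcs gain $2$, the next $2r$ arcs gain $\frac12$, and the last $r$ arcs gain $2$. Put $I=I_G$.

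(i) Suppose that a $G$-system of width at most $2^r$ has a jump, and take a system and a solution $\xi$ as in Lemma~\ref{nojump}. Put $\phi_{v_j}=2^j$ for $0\leq j\leq r$, and $\phi=\infty$ at the other vertices. Since $0$ and $\xi$ are both solutions, $\xi_{v_r}\leq2^r$. So $\phi_u<\xi_u$ can hold only for $u=v_j$ with $j<r$. The inequality of the arc leaving such a vertex is satisfied by $\phi$, because $c_e\geq0$. This contradicts Lemma~\ref{nojump}. Now apply Theorem~\ref{dictionary}(i).

(ii) Take all $c_e=0$ and the bounds $0\leq\xi_v\leq4^r$. The product of the gains is $1$, so all arc inequalities hold with equality in every solution. In particular $\xi_o=2^r\xi_{v_{3r}}$. Both $\xi_o=0$ and $\xi_o=2^r$ extend to solutions, so the system has a jump of length $2^r$. By Theorem~\ref{dictionary}(ii), $\beta_{1,3k+2^r}(I^k)\neq0$ for all large $k$.
\end{proof}

Both exponentials in Theorem~\ref{late} are best possible up to the base.

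\begin{theorem}\label{descent}
Let $I$ be a cubic square-free monomial ideal in $n$ variables, and let $k>n^72^n$. If $\beta_{i,j}(I^k)\neq0$, then $\beta_{i,j-3}(I^{k-1})\neq0$. In particular, $\ind(I^k)\geq\ind(I^{k-1})$ for these $k$, and $\reg(I^k)\leq3k+n^82^n$ for all $k$.
\end{theorem}
\begin{proof}
Let $A$ be the $n\times\mu$ matrix whose columns are the exponent vectors of the generators of $I$, so that $\mu\leq n^3/6$. Suppose that $\beta_{i,\alpha}(I^k)\neq0$. A set $F$ is a face of $K^\alpha(I^k)$ if and only if there are $\lambda\in\NN^\mu$ and $\rho\in\NN^n$ with
\[A\lambda+\rho=\alpha-\epsilon_F,\qquad \textstyle\sum_g\lambda_g=k.\]
By \eqref{koszul}, $\varnothing$ is a face. Fix a solution $(\lambda,\rho)$ for $F=\varnothing$.

Let $F$ be any face, with a solution $(\lambda',\rho')$. The vector $v=(\lambda'-\lambda,\rho'-\rho,1)$ lies in the kernel of
\[M=\begin{pmatrix}A&\mathrm{Id}_n&\epsilon_F\\ 1\cdots1&0&0\end{pmatrix}.\]
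This kernel has dimension $\mu$. By Hadamard's inequality, the minors of $M$ have absolute value at most $D=2^{n+1}\sqrt n$. The vectors of the kernel whose signs weakly agree with those of $v$, and which vanish where $v$ does, form a pointed cone. By Cramer's rule, its extreme rays are spanned by integer vectors with entries of absolute value at most $D$. By Carath\'eodory's theorem, $v=\sum_{l=1}^\mu\theta_lv_l$, where the $v_l$ are such vectors and $\theta_l\geq0$.

If the last coordinate of $v_l$ is non-zero, then $\theta_l\leq1$. For every other $l$, replace $\theta_l$ by its fractional part. We obtain an integer vector in the kernel of $M$ with last coordinate $1$. Each of its coordinates lies between $0$ and the corresponding coordinate of $v$, and has absolute value at most $\mu D$. Adding its first $\mu+n$ coordinates to $(\lambda,\rho)$ gives a solution $(\lambda'',\rho'')$ for $F$ with $|\lambda''_g-\lambda_g|\leq\mu D$ for all $g$.

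Since $k>n^72^n\geq\mu^2D$, some generator $g$ has $\lambda_g>\mu D$. This $g$ does not depend on $F$, and $\lambda''_g\geq1$ for every face $F$. Let $\epsilon$ be the exponent vector of $g$. It follows that $K^\alpha(I^k)\subseteq K^{\alpha-\epsilon}(I^{k-1})$, and the opposite inclusion is clear. By \eqref{koszul}, $\beta_{i,\alpha-\epsilon}(I^{k-1})\neq0$.

In particular, $\reg(I^k)-3k$ is non-increasing for $k\geq n^72^n$. For every $k$ we have $\reg(I^k)\leq nk$, because all the multidegrees of syzygies of $I^k$ divide $(x_1\cdots x_n)^k$. This gives the last assertion.
\end{proof}

Let $\kappa(n)$ be the least $K$ such that every cubic square-free monomial ideal in $n$ variables whose first $K$ powers have linear resolutions has linear powers. Following \cite{FSY}, let $\Omega_{3,k}$ be the set of $3$-uniform clutters $\C$ such that $I(\C)^k$ is the first power of $I(\C)$ that is not linearly presented, and no proper induced subclutter of $\C$ has this property.

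\begin{corollary}\label{kappa}
The following hold over every field.
\begin{itemize}
\item[\rm (i)] $2^{(n-13)/120}<\kappa(n)\leq n^72^n$ for all $n\geq133$.
\item[\rm (ii)] For infinitely many $k$, the set $\Omega_{3,k}$ contains a clutter with at most $120\log_2k$ vertices.
\item[\rm (iii)] The $3$-uniform clutters whose edge ideals have linear powers are not characterized by finitely many forbidden induced subclutters. Neither are those for which all powers are linearly presented.
\end{itemize}
\end{corollary}
\begin{proof}
(i) Use Theorem~\ref{late} with $r=\lfloor(n-13)/120\rfloor$, and Theorem~\ref{descent}.

(ii) Let $I$ be as in Theorem~\ref{late}, and let $k>2^{r+1}$ be minimal with $\ind(I^k)=1$. Among the induced subclutters whose edge ideal has a $k$-th power of index $1$, take a minimal one. It belongs to $\Omega_{3,k}$ by \eqref{restriction}, and it has at most $120r+13<120\log_2k$ vertices.

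(iii) Suppose that there is a finite list. Each clutter on it fails the property at some power, and these finitely many exponents are at most some $K$. By \eqref{restriction}, every clutter that fails the property then fails it at a power $k\leq K$. This contradicts Theorem~\ref{late} when $2^{r+1}\geq K$.
\end{proof}

Next we turn to complexity. An instance of the \textit{two disjoint paths problem} is a directed graph $D$ with four distinct vertices $u_1,v_1,u_2,v_2$. It is a yes-instance if there are vertex-disjoint directed paths from $u_1$ to $v_1$ and from $u_2$ to $v_2$. This problem is NP-complete \cite{FHW}.

\begin{theorem}\label{hard}
From an instance of the two disjoint paths problem one can compute, in polynomial time, a cubic square-free monomial ideal $I$ such that
\begin{itemize}
\item[\rm (i)] for a no-instance, all powers of $I$ have linear quotients;
\item[\rm (ii)] for a yes-instance, $\ind(I^k)=1$ for all large $k$.
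\end{itemize}
Consequently, let $\mathscr{P}$ be any of the properties of having linear quotients, having a linear resolution, and being linearly presented. Over every field, it is coNP-hard to decide whether all powers of a cubic square-free monomial ideal have $\mathscr{P}$, and also whether all large powers have $\mathscr{P}$. This remains true for ideals whose first three powers have linear quotients.
\end{theorem}
\begin{proof}
We may delete the loops of $D$ and the arcs entering $u_1$ or $u_2$. Give the remaining arcs gain $1$. Add an arc $e'$ of gain $\frac12$ from $v_1$ to $u_2$, and an arc $e''$ of gain $2$ from $v_2$ to $u_1$. Let $G$ be the resulting gain graph with root $o=u_1$, and put $I=I_G$. By Theorem~\ref{dictionary} and Remark~\ref{small}, it is enough to show that some $G$-system has a jump if and only if the disjoint paths exist.

Suppose that $P_1,P_2$ are such paths. Take $c_e=0$ on $e'$, $e''$ and the arcs of $P_1$ and $P_2$, take $c_e=2$ on all other arcs, and impose the bounds $0\leq\xi_v\leq2$. Every solution satisfies
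\[\xi_{u_1}\leq2\xi_{v_2}\leq2\xi_{u_2}\leq\xi_{v_1}\leq\xi_{u_1},\]
so $\xi_o$ is even. The zero vector is a solution. So is the vector that equals $2$ on $P_1$, $1$ on $P_2$ and $0$ elsewhere. Hence the system has a jump.

Conversely, suppose that the paths do not exist but some $G$-system has a jump. Take a system and a solution $\xi$ as in Lemma~\ref{nojump}. Let $\delta(u,v)\in\NN\cup\{\infty\}$ be the distance from $u$ to $v$ in $D$, where the arc $e$ has length $c_e\geq0$. For $\theta\in\{0,1\}$, define
\[\phi^\theta_v=\min\bigl(1+\delta(u_1,v),\ \theta+\delta(u_2,v)\bigr).\]
Then $\phi^\theta_{u_1}=1$, $\phi^\theta_{u_2}=\theta$, and $\phi^\theta$ satisfies the inequalities of all the arcs of $D$. By Lemma~\ref{nojump}, each $\phi^\theta$ violates the inequality of $e'$ or that of $e''$.

The function $\phi^0$ satisfies the inequality of $e'$. So it violates $1\leq2\phi^0_{v_2}+c_{e''}$, which means that $c_{e''}=0$ and $\delta(u_2,v_2)=0$. The function $\phi^1$ is at least $1$ everywhere, so it satisfies the inequality of $e''$. Thus it violates $2\leq\phi^1_{v_1}+c_{e'}$. This means that $c_{e'}=0$, and that $\delta(u_1,v_1)=0$ or $\delta(u_2,v_1)=0$. In the first case, the paths of length zero from $u_1$ to $v_1$ and from $u_2$ to $v_2$ must meet. So $\delta(u_2,v_1)=0$ in both cases.

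It follows that $2\xi_{u_2}\leq\xi_{v_1}\leq\xi_{u_2}$, and hence $\xi_{u_2}\leq0$. But then $\xi_o\leq2\xi_{v_2}\leq2\xi_{u_2}\leq0$, a contradiction.
\end{proof}

Our last application shows that, even when all powers have linear quotients, some exchanges of variables become possible only in exponentially large powers.

\begin{theorem}\label{rees}
For every $r\geq1$ there is a cubic square-free monomial ideal $I$ in $60r+13$ variables such that all powers of $I$ have linear quotients, and the Rees ideal of $I$ has a minimal generator of bidegree $(1,j)$ with $j\geq2^r$. In particular, $I$ has linear powers and is not of fiber type.
\end{theorem}
\begin{proof}
Let $G$ be the directed cycle $o=v_0,v_1,\ldots,v_{2r}=o$ whose first $r$ arcs have gain $2$ and whose last $r$ arcs have gain $\frac12$. Put $I=I_G$ and $\phi_{v_j}=2^{\min(j,2r-j)}$. We have $\phi_o=1$, and $\phi$ satisfies every arc inequality with $c_e\geq0$. By Lemma~\ref{nojump}, no $G$-system has a jump. So all powers of $I$ have linear quotients, by Theorem~\ref{dictionary}.

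Now take all $c_e=0$ and the bounds $0\leq\xi_v\leq2^r$. The solutions of this system are $0$ and $\phi$. Apply Lemma~\ref{realization} to them, with $s=1$. Call a generator of $I$ \textit{special} if it is divisible by $y_{v_r}^+z_{v_r}^+$. We obtain $k$ and $w$ such that $wa,wb\in\G(I^k)$, every factorization of $wb$ has no special factor, and every factorization of $wa$ has exactly $2^r$ special factors.

Consider the monomials of $S[T_g\colon g\in\G(I)]$ that map to $wab\,\tau^k$. Comparing degrees in the three classes, each has the form $\zeta\,T_{g_1}\cdots T_{g_k}$ with $\zeta\in X\cup\{a,b\}$. Suppose that $\zeta\in X$. Then $g_1\cdots g_k=wab/\zeta$. By ($*$), we may replace either $a$ or $b$ by $\zeta$ in the factor containing it. This gives factorizations of $wb$ and of $wa$ with equally many special factors, which is impossible.

So these monomials fall into two non-empty groups. Those with $\zeta=a$ contain no special $T_g$, and those with $\zeta=b$ contain $2^r$ special $T_g$'s. Choose a minimal generating set of the Rees ideal consisting of binomials. Any two monomials with the same image are connected by a sequence of steps, in each of which a divisor equal to one term of a generator is replaced by the other term. Some step must pass from one group to the other. The common factor left unchanged by this step contains neither $a$ nor $b$ nor a special $T_g$. Hence the generator used has bidegree $(1,j)$ with $j\geq2^r$.
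\end{proof}

Multiplying an ideal by a product of $d-3$ new variables only shifts the degrees in the resolutions of its powers, and does not change the equations of its Rees algebra. So Theorems~\ref{late}, \ref{hard} and~\ref{rees} have counterparts in every degree $d\geq3$, and degree $2$ is the last one in which Theorem~\ref{graphs} holds.

We have not determined the base of the exponential growth of $\kappa(n)$, and our lower bound is surely far from optimal. Our results also say nothing about the unimodality conjecture of \cite{FSY}. Two further problems are left open. The first concerns the exact complexity in Theorem~\ref{hard}. The second has a positive answer for the ideals $I_G$, by Theorem~\ref{dictionary}.

\begin{question}
Let $I$ range over the cubic square-free monomial ideals.
\begin{itemize}
\item[\rm (i)] Does the problem of deciding whether $I$ has linear powers belong to coNP?
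\item[\rm (ii)] If $\ind(I^k)>1$ for all $k$, must $I^k$ have a linear resolution for all large $k$?
\end{itemize}
\end{question}

\end{document}
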